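\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Coercivity and $\textrm{d}$HYM connections]{Coercivity does not imply existence for $\textrm{d}$HYM connections in a variable background}
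\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the expected Yau-Tian-Donaldson correspondence fails for the deformed Hermitian Yang-Mills (dHYM) equation coupled to scalar curvature. In all large dimensions and for every phase, we construct a projective manifold and a complexified K\"ahler class in which the coupled equations are solvable for small coupling constants and for a large one, but not for an intermediate one. When the phase is supercritical, the dHYM equation is solvable for every background metric, and the complexified K-energy is coercive at the value where existence fails. The obstruction is a solution with a conical singularity. We obtain it by a momentum construction, followed by the blow-up of an abelian variety at many points.
\end{abstract}

\maketitle

\section{Background and main results}

\subsection{The coupled equations}
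Let $X$ be a compact complex manifold of dimension $N$, with a K\"ahler form $\omega$ and a closed real $(1,1)$-form $B$. One may think of $B$ as the curvature of a line bundle or as a B-field. If $\lambda_1,\dots,\lambda_N$ are the eigenvalues of $\omega^{-1}B$, then $(B+\ii\omega)^N=r_\omega(B)e^{\ii\Theta_\omega(B)}\omega^N$, where
\[
\Theta_\omega(B)=\sum_j\operatorname{arccot}\lambda_j\in(0,N\pi),\qquad r_\omega(B)=\prod_j(1+\lambda_j^2)^{1/2}
\]
are the \emph{Lagrangian phase} and \emph{radius}. Schlitzer and Stoppa \cite{SS1,SS2} introduced the system
\begin{equation}\label{coupled}
\begin{cases}
\Theta_\omega(B)=\theta\\
s(\omega)-\alpha r_\omega(B)=\hat s-\alpha\hat r
\end{cases}
\end{equation}
for $\omega$, $B$ in fixed cohomology classes. Here $s(\omega)=\Lambda_\omega\Ric(\omega)$, a hat denotes the average, and $\alpha$ is a coupling constant. Our phase differs from that of \cite{SS2} by $N\pi/2$. The first equation is the \emph{dHYM equation}. It is called \emph{supercritical} if $\theta<\pi$ and \emph{hypercritical} if $\theta<\pi/2$.

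For $\alpha>0$ the system comes from a K\"ahler reduction. It is meant to select a canonical representative of the complexified K\"ahler class $[B+\ii\omega]$, as the constant scalar curvature (cscK) equation does for $[\omega]$.

\subsection{The existence problem}
Separately, the two equations are well understood. The supercritical dHYM equation is governed by a numerical criterion \cite{GChen,CLT}. The existence of a cscK metric is equivalent to the coercivity of the K-energy \cite{BDL,CC} and, for a polarised manifold, to suitable uniform versions of K-stability \cite{BJ,DZ,Tru}.

A similar picture has been expected for \eqref{coupled} from the start, see \cite[Section 1]{SS1} and \cite[Section 1.7.2]{ScSt}. Scarpa \cite{Sc} constructed a complexified K-energy whose critical points are the solutions, proved its convexity, and stated the expectation that existence is equivalent to its coercivity. The evidence includes explicit solutions on ruled surfaces \cite{SS2} and existence theorems on toric surfaces and threefolds \cite{ScSt}. Uniqueness is studied in \cite{Sc} and, for the K\"ahler-Yang-Mills equations arising in the large radius limit, in \cite{PY}. We show that in high dimensions both expectations on existence are false.

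\subsection{A gap in the coupling constants}
\begin{thm}\label{MainThm}
There is an integer $N_0$ with the following property. For all $N\ge N_0$, $\theta\in(0,N\pi)$ and $\alpha_*>0$, there are a projective manifold $X$ of dimension $N$, classes $[\omega]$, $[B]$, and a number $\alpha_+>\alpha_*$, such that
\begin{enumerate}[(i)]
\item the equations \eqref{coupled} have a smooth solution for $\alpha=0$, for all small $\alpha>0$, and for $\alpha=\alpha_+$;
\item they have no smooth solution for $\alpha=\alpha_*$.
\end{enumerate}
\end{thm}

The manifold $X$ is the blow-up of an abelian variety along finitely many translates of an abelian subvariety. The class $[\omega]/2\pi$ is rational. So is $[B]/2\pi$, for the dense set of phases with $e^{\ii\theta/N}\in\mathbb Q(\ii)$. After an overall rescaling these give examples in which $\omega$ and $B$ are curvature forms of line bundles.

The moment map for \eqref{coupled} is affine in $\alpha$, hence so are its Hilbert-Mumford weights. A condition of K-stability type asks that a family of such weights be nonnegative, or positive, or bounded below by a uniform positive multiple of a fixed norm. Each of these conditions holds on an interval of values of $\alpha$. So the next statement does not depend on which test configurations are allowed.

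\begin{cor}
For $N\ge N_0$ and any fixed phase, no stability condition given by the positivity, in one of these senses, of a family of weights affine in $\alpha$ characterises the solvability of \eqref{coupled} for $\alpha>0$.
\end{cor}

\subsection{Coercivity}
Suppose $\theta<\pi$. If the dHYM equation is solvable for one K\"ahler form in $[\omega]$, then it has a unique solution $B_\omega\in[B]$ for each of them, depending smoothly on $\omega$ (see \cite{CLT} and \cite[Section 2]{Sc}). On the pairs $(\omega,B_\omega)$, the \emph{complexified K-energy} of \cite{Sc} becomes the functional $\cM_\alpha=\cM+\alpha\cG$ of the K\"ahler potential $v$, where
\[
d\cM(\dot v)=\int_X\dot v\,(\hat s-s(\omega))\,\omega^N,\qquad
d\cG(\dot v)=\int_X\dot v\,(r_\omega(B_\omega)-\hat r)\,\omega^N .
\]
We call it \emph{coercive} if $\cM_\alpha\ge\delta J-C$ on all K\"ahler potentials, for some $\delta,C>0$, where $J$ is Aubin's functional.

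\begin{thm}\label{CoerciveThm}
If $\theta<\pi$, then in the examples of Theorem \ref{MainThm} the dHYM equation is solvable for every K\"ahler form in $[\omega]$, and $\cM_{\alpha_*}$ is coercive.
\end{thm}

Thus the existence theorem of Chen and Cheng has no analogue for \eqref{coupled}, even in the hypercritical range.

\subsection{Singular solutions}
What fails at $\alpha_*$ is the regularity of the minimiser.

\begin{thm}\label{SingThm}
In the examples of Theorem \ref{MainThm} there is a complex torus $Z\subset X$ such that \eqref{coupled}, with $\alpha=\alpha_*$, has a smooth solution on $X\setminus Z$. It extends to a pair of closed currents in $[\omega]$, $[B]$ with continuous potentials. Transversally to $Z$ the metric is asymptotic to a K\"ahler cone, and $r_\omega(B)$ is unbounded. If $\theta<\pi$, its K\"ahler potential is the uniform limit of a minimising sequence for $\cM_{\alpha_*}$.
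\end{thm}

This resembles the singular minimisers of convex functionals of vector-valued maps, see e.g.\ \cite{SY}.

\subsection{Small radius limit}
The small radius limit of \eqref{coupled}, derived in \cite{SS1}, couples the $J$-equation for a K\"ahler form $B$ to the scalar curvature:
\begin{equation}\label{small}
\Lambda_B\,\omega=N,\qquad s(\omega)-\alpha\frac{B^N}{\omega^N}=\text{const}.
\end{equation}

\begin{prop}\label{SmallProp}
Theorems \ref{MainThm} and \ref{CoerciveThm} also hold for \eqref{small}, with $B^N/\omega^N$ in place of the radius.
\end{prop}

Theorems \ref{MainThm}, \ref{CoerciveThm}, \ref{SingThm} and Proposition \ref{SmallProp} are proved in Section \ref{FinalSec}.

\begin{rmk}
We make no attempt to estimate $N_0$. Our results say nothing about surfaces or threefolds, and in particular they do not contradict \cite[Conjecture 1.19]{ScSt}.
\end{rmk}

\subsection{Relation to twisted cscK metrics}
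Let $T=\C^n/\sqrt\pi(\Z+\ii\Z)^n$ and $\chi=\ii\sum dz_j\wedge d\bar z_j$, so that $[\chi]/2\pi$ is integral. We also write $\chi$ for its pullback to a blow-up $Y$ of $T$. For constants $\gamma\ge0$ and $c$, set
\begin{equation}\label{defF}
\cF_{\gamma,c}(\omega)=(s(\omega)-c)\,\omega^n-\gamma(\omega+\chi)^n .
\end{equation}
We refer to $\cF_{\gamma,c}(\omega)=0$, with $c$ fixed by cohomology, as the \emph{twisted equation}. It combines the higher degree twists introduced by X.~Chen \cite[Section 6]{Chen2}. For a suitable class $[B]$, it is equivalent to \eqref{coupled} on the product of $Y$ with an abelian variety. Most of our work goes into the following result.

\begin{thm}\label{TwistedThm}
Let $n=2k$ be sufficiently large and $\gamma_*>0$. There are a blow-up $Y$ of $T$ at finitely many points of $T\setminus\{0\}$, a K\"ahler class in $2\pi H^2(Y,\mathbb Q)$, and $\gamma_+>\gamma_*$, such that in this class the twisted equation has
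\begin{enumerate}[(i)]
\item smooth solutions for all small $\gamma\ge0$ and for $\gamma=\gamma_+$;
\item for $\gamma=\gamma_*$, a solution with continuous potential, smooth on $Y\setminus\{0\}$ and asymptotic at $0$ to the cone of Proposition \ref{ConeProp};
\item no smooth solution for $\gamma=\gamma_*$.
\end{enumerate}
\end{thm}

Theorem \ref{TwistedThm} is proved in Section \ref{TwistedSec}. We first find a singular solution of $\cF_{\gamma_*,c}(\omega)=\mu$ on $T$, for some smooth source $\mu\ge0$. We then remove the source by blowing up a large number of points, distributed according to $\mu$. The analysis near each point follows Arezzo and Pacard \cite{AP}. The way in which many small holes add up to a term in the equation is familiar from homogenisation \cite{CM}.\\

\noindent\textbf{Plan of the paper.} Section \ref{ReductionSec} reduces \eqref{coupled} to the twisted equation. Section \ref{ConeSec} constructs the singular cone by a shooting argument. Section \ref{GluingSec} contains the gluing construction. In Section \ref{TwistedSec} we apply it for three values of $\gamma$, and show that a singular solution excludes a smooth one. Section \ref{FinalSec} returns to the coupled equations.

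\section{Reduction to the twisted equation}\label{ReductionSec}

We recall two variational formulae. Let $\omega_t$ be a smooth path of K\"ahler forms with potentials $v_t$, and write $\mathcal D=\overline\del\nabla^{1,0}$. For any constant $c$, the classical second variation of the K-energy gives
\begin{equation}\label{varM}
\frac{d}{dt}\int\dot v(c-s)\,\omega^N=\int(\ddot v-|\del\dot v|^2)(c-s)\,\omega^N+\int|\mathcal D\dot v|^2\omega^N .
\end{equation}
If moreover $B_t$, with potentials $u_t$, solves the dHYM equation for $\omega_t$, then in a unitary frame diagonalising $B$ we have
\begin{equation}\label{varG}
\frac{d}{dt}\int\dot v\,r\,\omega^N=\int\Big(\ddot v-|\del\dot v|^2+\sum_j\frac{|\dot u_j-\lambda_j\dot v_j|^2}{1+\lambda_j^2}\Big)r\,\omega^N .
\end{equation}
This is due to Scarpa \cite[Section 3]{Sc}. To check it, put $\varphi=\dot u+\ii\dot v$. The integral on the left is $\im\int\varphi\,e^{-\ii\theta}(B+\ii\omega)^N$. Integrating by parts, its derivative is $\int\big(\ddot v-\im\sum_j\varphi_j\varphi_{\bar j}/(\lambda_j+\ii)\big)r\,\omega^N$, which expands to \eqref{varG}.

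Let $Y$ be the blow-up of $T$ at a finite set, possibly empty. Given $N\ge2n$, let $(A,\chi_A)$ be the torus defined in the same way as $(T,\chi)$, but of dimension $N-n$, with coordinates $w_j$. Put $X=Y\times A$. A holomorphic vector field on $X$ or $Y$ takes constant values on the holomorphic $1$-forms, and these span the cotangent space at a general point. So such a field vanishes identically if it has a zero. It follows that $\ker\mathcal D$ consists of the constants, for every K\"ahler metric on $X$ or $Y$.

Set $\Xi=\ii\sum_{j\le n}(dz_j\wedge d\bar w_j+dw_j\wedge d\bar z_j)$ and $b=\cot(\theta/N)$. To a K\"ahler form $\omega$ on $Y$ we attach
\begin{equation}\label{ansatz}
\omega_X=\omega+\chi_A,\qquad B=b(\omega_X+2\chi)+\sqrt{1+b^2}\;\Xi .
\end{equation}

\begin{prop}\label{ReductionProp}
For every $\omega$, the forms \eqref{ansatz} satisfy
\[
\Theta_{\omega_X}(B)=\theta,\qquad r_{\omega_X}(B)=\frac1{\sin^N(\theta/N)}\frac{(\omega+\chi)^n}{\omega^n}.
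\]
So they solve \eqref{coupled} iff $\omega$ solves the twisted equation with $\gamma=\alpha/\sin^N(\theta/N)$. If $\alpha>0$, every smooth solution of \eqref{coupled} in these classes has the form \eqref{ansatz}.
\end{prop}

\begin{proof}
Write $B+\ii\omega_X$ as a block matrix. The block corresponding to $A$ is $(b+\ii)\mathrm{Id}$, and its Schur complement is
\[
(b+\ii)\omega+2b\chi-\frac{1+b^2}{b+\ii}\chi=(b+\ii)(\omega+\chi).
\]
This gives the radius, and the phase modulo $2\pi$. The same computation applies with $t^2\chi$, $t\Xi$ in place of $\chi$, $\Xi$, for $0\le t\le1$. At $t=0$ the phase equals $\theta$, so by continuity it does at $t=1$.

Conversely, translate a smooth solution by a one-parameter subgroup of $A$. This gives a path of solutions in fixed classes. Add \eqref{varM}, with $c=\hat s-\alpha\hat r$, to $\alpha$ times \eqref{varG}. We find $\mathcal D\dot v=0$, so $\dot v$ is constant. Hence the K\"ahler form is $A$-invariant, and so is its potential relative to any form \eqref{ansatz}. It therefore equals $\omega+\chi_A$ for some K\"ahler form $\omega$ on $Y$. By the maximum principle, $[B]$ contains at most one form of constant phase for this metric, so $B$ is given by \eqref{ansatz}.
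\end{proof}

\begin{lem}\label{LinearLem}
Let $\omega$ be a smooth K\"ahler form on $Y$ with $\cF_{\gamma,c}(\omega)=\mu\ge0$. Then the linearisation $L$ of $\cF_{\gamma,c}$ at $\omega$ maps functions modulo constants isomorphically onto top forms with integral zero, in the usual Sobolev or H\"older spaces.
\end{lem}

\begin{proof}
By \eqref{varM}, applied to the path $v_t=tu$, and an integration by parts,
\[
-\int uLu=\int|\mathcal Du|^2\omega^n+\int|\del u|_\omega^2\,\mu+\gamma\int\big(|\del u|_\omega^2-|\del u|^2_{\omega+\chi}\big)(\omega+\chi)^n .
\]
All three terms are nonnegative, so $\ker L=\R$. Moreover $L$ has index zero and $\int Lu=0$.
\end{proof}

\section{Momentum construction of a singular cone}\label{ConeSec}

From now on $n=2k$. Write $z=(z',z'')\in\C^k\times\C^k$, and accordingly $\chi=\chi'+\chi''$. For a parameter $a>0$, put
\[
b_1=1-\frac1k,\qquad b_2=1+\frac{1+a}k,\qquad\delta_t(z',z'')=(t^{b_1}z',t^{b_2}z'').
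\]

\begin{prop}\label{ConeProp}
For all large $k$ and all $\gamma>0$ there are $a>0$ and a smooth function $\ell>0$ on $\C^n\setminus\{0\}$, with $\ell\circ\delta_t=t^2\ell$, such that $\omega_C=\ddb\ell$ is K\"ahler and
\begin{equation}\label{coneEq}
s(\omega_C)\,\omega_C^n=\gamma\binom nk(\chi')^k\wedge\omega_C^k .
\end{equation}
\end{prop}

By homogeneity $\omega_C^n/\chi^n$ is comparable to $\ell^{-a}$, so it is unbounded near the origin.

\subsection{Reduction to an ODE}
We use a toric version of the momentum construction \cite{Abreu,HS}. Let $\tau\in[0,1]$ and $\sigma=1-\tau$. Let $m(\tau)=m_k(\tau\sigma)^{k-1}$, with the constant $m_k$ chosen so that $\int_0^1m=1$. Consider the system for functions $P(\tau)$, $V(\tau)$ given by
\begin{equation}\label{ODE}
P''=H-D,\qquad V'=(k-1)\frac{\sigma m}{P}V,
\end{equation}
where
\begin{align*}
H&=m\Big(\frac{k(k-1)b_1}\tau+\frac{k(k-1)b_2}\sigma-n(n-1)\Big)=(\tau\sigma m)''-m'+(k-1)a\frac m\sigma,\\
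D&=\sigma^{k-1}\big((k-1)V+\sigma V'\big)=(\sigma^kV)'+(n-1)\sigma^{k-1}V .
\end{align*}

\begin{lem}\label{ODELem}
Suppose \eqref{ODE} has a solution on $(0,1)$ with $V>0$ and $P=\tau\sigma mg$, where $g$ is smooth and positive on $[0,1]$, $g(0)=b_1$ and $g(1)=b_2$. Then the conclusion of Proposition \ref{ConeProp} holds.
\end{lem}

\begin{proof}
Let $\phi=P/m=\tau\sigma g$ be the momentum profile. Choose functions $\xi_1,\xi_2$ with $\xi_1'=\sigma/\phi$ and $\xi_2'=-\tau/\phi$. With $x_1=\log|z'|^2$ and $x_2=\log|z''|^2$, define $(\ell,\tau)$ by
\[
x_i=b_i\big(\log\ell+\xi_i(\tau)\big),\qquad i=1,2 .
\]
Since $(\xi_1-\xi_2)'=1/\phi$, this determines $(\ell,\tau)$ uniquely. By the boundary values of $g$, the ratios $|z'|^2/(\ell^{b_1}\tau)$ and $|z''|^2/(\ell^{b_2}\sigma)$ are smooth positive functions of $\tau\in[0,1]$. So $\ell$ and $\tau$ are smooth on $\C^n\setminus\{0\}$.

The moment coordinates $y_i=\del\ell/\del x_i$ are $y_1=\ell\tau/b_1$ and $y_2=\ell\sigma/b_2$. The Hessian $h_{ij}=\del^2\ell/\del x_i\del x_j$ is given by
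\[
\sum h_{ij}\,dx_idx_j=\sum dx_i\,dy_i=\frac{d\ell^2}\ell+\frac{\ell\,d\tau^2}{\phi}.
\]
Hence $\omega_C>0$ where $z',z''\ne0$. The ratio
\[
\frac{\omega_C^n}{\chi^n}=\frac{(y_1y_2)^{k-1}\det h}{|z'|^{2k}|z''|^{2k}},\qquad\det h=\frac{\ell^2\phi}{(b_1b_2)^2},
\]
extends to a positive function on $\C^n\setminus\{0\}$, so $\omega_C$ is K\"ahler there.

Abreu's formula, with the weight $p=(y_1y_2)^{k-1}$, reads
\[
s(\omega_C)=\frac{k(k-1)}{y_1}+\frac{k(k-1)}{y_2}-\frac1p\sum\frac{\del^2(p\,h_{ij})}{\del y_i\del y_j}.
\]
The coordinate lines of $(\ell,\tau)$ are affinely parametrised straight lines in the $y$-plane. So $\sum h_{ij}f_{y_iy_j}=\ell f_{\ell\ell}+\phi f_{\tau\tau}/\ell$ for every function $f$. Also $p\,dy$ is a constant multiple of $\ell^{n-1}m\,d\ell\,d\tau$. Taking adjoints, the last term in Abreu's formula is $-(n(n-1)+P''/m)/\ell$. Therefore
\[
\ell\,s(\omega_C)=\frac{H-P''}m=\frac{(k-1)V+\sigma V'}{m_k\tau^{k-1}} .
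\]
On the other hand $e^{kx_1}=\ell^{k-1}\tilde V$, where $\tilde V=e^{(k-1)\xi_1}$, and $\del_{y_1}=b_1(\del_\ell+\sigma\ell^{-1}\del_\tau)$. So
\[
\ell\binom nk\frac{(\chi')^k\wedge\omega_C^k}{\omega_C^n}=\frac{\ell}{k\,y_1^{k-1}}\frac{\del e^{kx_1}}{\del y_1}=\frac{b_1^k}k\,\frac{(k-1)\tilde V+\sigma\tilde V'}{\tau^{k-1}} .
\]
By \eqref{ODE}, $V/\tilde V$ is a positive constant. A suitable choice of the additive constant in $\xi_1$ now gives \eqref{coneEq}.
\end{proof}

\subsection{The initial value problem}
Put $M(\tau)=\int_0^\tau m$ and
\begin{equation}\label{P0}
P_0(\tau)=\int_0^\tau(\tau-t)H\,dt=\tau\sigma m-M+(k-1)a\int_0^\tau(\tau-t)\frac{m(t)}{1-t}\,dt .
\end{equation}
With $P(0)=P'(0)=V(0)=0$, the first equation in \eqref{ODE} becomes
\begin{equation}\label{intP}
P=P_0-\int_0^\tau\big(1-t+(n-1)(\tau-t)\big)(1-t)^{k-1}V(t)\,dt .
\end{equation}
Substitute $V=\tau^kW$ and $P=\tau\sigma m\,(b_1+\tau g_W)$. Then \eqref{intP} says that $g_W(\tau)=g_0(\tau)+\int_0^1g_1(\tau,t)W(t\tau)\,dt$, for functions $g_0,g_1$ which are smooth for $\tau<1$. The second equation becomes
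\[
W'=-\frac{k\,g_W}{b_1+\tau g_W}W .
\]
By the contraction principle this has a unique local solution with $W(0)=\kappa\ge0$, depending continuously on $(a,\kappa)$. It is smooth, because $W\in C^j$ implies $g_W\in C^j$.

We continue this solution as long as $P>0$ and $V$ is finite. Note that \eqref{ODE} is a regular ODE wherever $P>0$, also at $\tau=1$. The function $V$ is nondecreasing, and $D\ge0$. If the solution exists on $[0,1)$ and $\sigma^{k-1}V$ is integrable, then $\sigma^kV\to0$ as $\tau\to1$, so $P\in C^1[0,1]$ and
\begin{equation}\label{endValues}
P'(1)=(n-1)\Big(a-\int_0^1\sigma^{k-1}V\Big),\qquad P(1)=(k-1)a-1-n\int_0^1\sigma^kV .
\end{equation}
We call such a solution \emph{balanced} if $P'(1)=0$. Our aim is a balanced solution with $P(1)=0$ and $V$ bounded. The next two lemmas show that balanced solutions have $P(1)>0$ for one small value of $a$, and $P(1)=0$ for large $a$.

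\subsection{Two estimates}
\begin{lem}\label{SmallLem}
There is $a_0\in(0,1)$ such that for all large $k$, with $a_1=a_0/\sqrt k$,
\begin{enumerate}[(i)]
\item $P_0>0$ on $(0,1]$ whenever $a\ge a_1$;
\item every balanced solution with $a=a_1$ has $P(1)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=\tau-1/2$. The density $m$ is log-concave and proportional to $(1-4x^2)^{k-1}$. Its maximum is comparable to $\sqrt k$, and $\int x^4m=O(k^{-2})$.

(i) Fix any $a_0$. The last integral in \eqref{P0} exceeds $\int_0^1(\tau-t)m\,dt=x$. So $P_0>0$ when $x\ge x_0=1/((k-1)a_1)$. For $x\le x_0$ it suffices to show $M<\tau\sigma m$. On $(0,1/4]$ we have $m'/m\ge2(k-1)/(3\tau)$, which gives $M\le2\tau m/k$. On $[1/4,1/2+x_0]$ we use that $M/m$ is increasing, so $M/m\le1/m(1/2+x_0)=O(k^{-1/2})$. This proves (i) for large $k$.

(ii) In this part $c$, $C$ are positive constants independent of $k$ and $a_0$. Suppose $P(1)=P'(1)=0$, and put $w=\sigma^{k-1}V/m$. By \eqref{endValues},
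\begin{equation}\label{moments}
\int_0^1mw=a,\qquad2k\int_0^1x\,mw=1+a .
\end{equation}
We will show that $w$ cannot be concentrated far enough to the right for this to hold.

Integrating \eqref{ODE} twice from $\tau=1$, and using $D\ge(k-1)mw$, we get
\[
P\le\tau\sigma m+\int_\tau^1m\,dt+(k-1)\int_\tau^1(t-\tau)\Big(\frac a{1-t}-w\Big)m\,dt .
\]
Let $k^{-1/2}\le x\le1/4$. For $t\ge\tau$ we have $m(t)/(1-t)\le Cm(\tau)e^{-4kx(t-\tau)}$. Since $a\le x$, it follows that
\begin{equation}\label{upperP}
0<P\le\tau\sigma m+\frac{Cm}{kx}-(k-1)\int_\tau^1(t-\tau)mw\,dt .
\end{equation}
The second equation in \eqref{ODE} then gives
\begin{align*}
\frac{w'}w&=\frac{k-1}\tau\Big(\frac{\tau\sigma m}P-1\Big)\ge\frac{k-1}\tau\Big(1-\frac P{\tau\sigma m}\Big)\\
&\ge-\frac Cx+\frac{ck^2}m\int_\tau^1(t-\tau)mw\,dt .
\end{align*}
In particular $w'/w\ge-C/x$. Suppose further that $x\le1/8$. Since $1/(kx)\le x$, we have $w(t)\ge cw(\tau)$ and $m(t)\ge cm(\tau)$ for $0\le t-\tau\le1/(kx)$. Therefore
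\[
\frac{w'}w\ge-\frac Cx+\frac{cw}{x^2},\qquad\text{that is,}\qquad\Big(\frac{x^{-C}}w\Big)'\le-c\,x^{-C-2}.
\]
Integrating from $x$ to $2x$ we obtain
\[
w\le Cx\qquad\text{for }k^{-1/2}\le x\le1/16 .
\]
Also, \eqref{upperP} at $x=1/32$ shows that $k\int_{x\ge1/16}mw\le Cm(17/32)$, which tends to $0$ as $k\to\infty$. Now fix $K\ge1$, and split the second integral in \eqref{moments} at $x=K/\sqrt k$ and $x=1/16$. This yields
\[
1\le2Ka_0+Ck\int_{x\ge K/\sqrt k}x^2m+o(1)\le2Ka_0+\frac C{K^2}+o(1).
\]
We reach a contradiction by choosing first $K$ large, then $a_0$ small, then $k$ large.
\end{proof}

From now on we fix such a value of $k\ge3$.

\begin{lem}\label{LargeLem}
The quantity $a+V(1)$ is bounded on the set of balanced solutions with $a\ge a_1$ and $P(1)>0$.
\end{lem}

\begin{proof}
Suppose that $K=a+V(1)\to\infty$ along a sequence of such solutions. We rescale near $\tau=1$. Put
\[
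\lambda=\max\big\{a/K,\ (P(1)/K)^{1/(k+1)}\big\},
\]
which is bounded by \eqref{endValues}, and for $0\le x\le1/\lambda$ set
\[
p(x)=\frac{P(1-\lambda x)}{K\lambda^{k+1}},\qquad v(x)=\frac{V(1-\lambda x)}K .
\]
Then $p(0)\le1$, $0\le v\le1$ and $p(1/\lambda)=p'(1/\lambda)=0$. The equations give
\begin{equation}\label{rescaled}
p'(x)=\int_0^x\big(t^{k-2}h-(n-1)t^{k-1}v\big)dt+x^kv(x),\qquad0\le-v'\le\frac{Cx^k}{Kp}.
\end{equation}
Here
\[
h(x)=\frac a{K\lambda}\Big((k-1)m_k(1-\lambda x)^{k-1}+\frac{h_1(\lambda x)}a\Big),
\]
for a fixed polynomial $h_1$ with $h_1(0)>0$.

Pass to a subsequence along which $\lambda$, $p(0)$, $v(0)$ have limits $\bar\lambda$, $\bar p_0$, $\bar v$, the ratio $a/(K\lambda)$ converges, and $a$ converges in $[a_1,\infty]$. If $a$ stays bounded then $\bar\lambda=0$. So in all cases $h\to h_0(1-\bar\lambda x)^{k-1}$ locally uniformly, for some $h_0\ge0$. By the choice of $\lambda$, either $\bar p_0=1$ or $h_0>0$. Define the polynomial $\bar p$ by
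\[
\bar p(0)=\bar p_0,\quad\bar p'(0)=0,\quad\bar p''=x^{k-2}\big(h_0(1-\bar\lambda x)^{k-1}-(k-1)\bar v\,x\big).
\]

We claim that $p\to\bar p$ in $C^1[0,x_1]$ whenever $x_1<1/\bar\lambda$ and $\bar p>0$ on $(0,x_1]$. Indeed $\bar p\ge cx^k$ on this interval, and by \eqref{rescaled}
\[
|p'-\bar p'|\le C\big(o(1)+v(0)-v(x)\big)x^{k-1}.
\]
So $p\ge c'x^k$ as long as $v(0)-v(x)$ stays below a small constant (when $\bar p_0=0$ we use here that $p(0)\ge0$). But then \eqref{rescaled} gives $v(0)-v(x)\le C/K$. The claim follows by continuity.

Next, $\bar p$ has a first positive zero $x_*\le1/\bar\lambda$. If $\bar\lambda=0$, this holds because $\bar v=1$. If $\bar\lambda>0$, it follows from the claim, since the functions $p$ are uniformly Lipschitz and vanish at $1/\lambda$. As $\bar p''/x^{k-2}$ is nonincreasing on $(0,x_*]$ and $\bar p'(0)=0$, we have $\bar p'(x_*)<0$.

Extend $p$ by zero beyond $1/\lambda$. It is a nonnegative $C^1$ function, and $p''\le C$ on $[0,x_*+1]$ because $D\ge0$. Thus $0\le p(x)+tp'(x)+Ct^2$ for $x<x_*$ and $0<t<1$. Passing to the limit and then letting $x\to x_*$, we get $0\le t\bar p'(x_*)+Ct^2$. This is false for small $t$.
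\end{proof}

\subsection{Shooting}
We can now prove Proposition \ref{ConeProp}. Let $a_2>a_1$ be larger than the bound in Lemma \ref{LargeLem}. Let $\mathcal O\subset[a_1,a_2]\times[0,\infty)$ be the set of $(a,\kappa)$ for which the solution exists on $[0,1]$, with $P(1)>0$ and $P'(1)>0$.

The set $\mathcal O$ is relatively open, and contains the side $\kappa=0$ by Lemma \ref{SmallLem}(i). It is also bounded. Indeed $P\le P_0$ and \eqref{ODE} give $V\ge c\kappa\tau^k$ on $[0,1/2]$, while $\int\sigma^{k-1}V<a$ on $\mathcal O$. So the relative boundary $\Sigma$ of $\mathcal O$ is compact, and separates the bottom from the top of a rectangle $[a_1,a_2]\times[0,\kappa_1]$.

Every point of $\Sigma$ gives a balanced solution. To see this, note that on $\mathcal O$ we have $V\le ka\sigma^{-k}$, since $V$ is monotone. This bound persists on $\Sigma$. Suppose the solution stopped at some $\tau_*<1$. Then $P$ would be Lipschitz by \eqref{intP}, with $P(\tau_*)=0$. So $\int^{\tau_*}d\tau/P=\infty$ and $V$ would be unbounded, which is a contradiction. Hence the solution exists on $[0,1)$, and Fatou's lemma gives $\int\sigma^{k-1}V\le a$, that is, $P'(1)\ge0$. If $P(1)=0$, then $P'(1)\le0$ because $P>0$. If $P(1)>0$, then $P'(1)=0$ because the point is not in $\mathcal O$.

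Let $\Sigma_+\subset\Sigma$ be the relatively open subset where $P(1)>0$. It misses the side $a=a_2$, while $\Sigma\setminus\Sigma_+$ misses the side $a=a_1$ by Lemma \ref{SmallLem}(ii). If $\Sigma_+$ were closed, these would be disjoint compact sets. There would then be a path from the bottom to the top of the rectangle avoiding both, which is impossible. So some limit point of $\Sigma_+$ has $P(1)=P'(1)=0$. By Lemma \ref{LargeLem}, the corresponding function $V$ is bounded.

It remains to check the behaviour of $g=P/(\tau\sigma m)$ at $\tau=1$. Integrating from that end,
\[
P=\int_\tau^1(t-\tau)H\,dt-\sigma^{k+1}\int_0^1(n-1-nt)\,t^{k-1}V(1-t\sigma)\,dt .
\]
So $g(1)=b_2$, and near $\tau=1$ the function $g$ is of class $C^j$ if $V$ is. Since $V'=(k-1)V/(\tau g)$, both are smooth. Lemma \ref{ODELem} completes the proof of Proposition \ref{ConeProp}.\qed

\section{Removing a source by blowing up}\label{GluingSec}

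In this Section $\gamma$ is fixed, and we write $\cF_c=\cF_{\gamma,c}$. We fix $q>2n$, and a smooth cutoff function $\zeta$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\subsection{A singular solution with a source}
Let $\gamma>0$, and let $\omega_C$ be the cone of Proposition \ref{ConeProp}. Let $\rho$ be a smooth positive function on $T\setminus\{0\}$, equal to $\sqrt\ell$ near $0$.

We work in \emph{rescaled charts}. That is, we pull back the region $\rho\sim t$ by $\delta_t$, and multiply K\"ahler forms by $t^{-2}$ and top forms by $t^{2-2n}$. This turns $(\omega+\chi)^n$ into
\begin{equation}\label{scaling}
t^2\big(\omega+t^{-2/k}\chi'+t^{2b_2-2}\chi''\big)^n=\binom nk(\chi')^k\wedge\omega^k+O(t^{2/k}).
\end{equation}
So in rescaled charts, in terms of a local potential $\varphi$, we have schematically
\begin{equation}\label{structure}
\cF_c=A_1(\nabla^2\varphi)\nabla^4\varphi+A_2(\nabla^2\varphi)(\nabla^3\varphi)^2+A_3(\nabla^2\varphi),
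\end{equation}
where the $A_i$ are smooth, uniformly as $t\to0$.

For a metric on $T\setminus\{0\}$ equal to $\omega_C$ near $0$, define
\[
\|u\|_{W^{j,q}_\beta}^q=\sum_{i\le j}\int|\rho^{i-\beta}\nabla^iu|^q\rho^{-2n}\,d\mathrm{vol},\qquad\|u\|_*=\sum_{i\le3}\sup\rho^{i-2}|\nabla^iu| .
\]
Let $\cX=W^{4,q}_{2+\nu}$, and let $\cY$ be the space of top forms with density in $W^{0,q}_{\nu-2}$. For $\nu>0$, bounded subsets of $\cX$ are precompact for the norm $\|\cdot\|_*$.

Let $L_C$ be the linearisation of \eqref{coneEq} at $\omega_C$. It is an elliptic operator of order four, homogeneous under $\delta_t$. By the theory of Lockhart and McOwen \cite{LM}, for all $\nu$ outside a discrete set:
\begin{itemize}
\item there is a smooth $\delta_t$-invariant function $f_\nu$ with $L_C(\rho^{2+\nu}f_\nu)=\rho^{\nu-2}\omega_C^n$;
\item any elliptic operator on $T\setminus\{0\}$ which is asymptotic to $L_C$ at $0$ is Fredholm from $\cX$ to $\cY$.
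\end{itemize}
We fix two such exponents $0<\nu<\nu'<2/k$, and use $\nu$ to define $\cX$ and $\cY$.

\begin{lem}\label{SourceLem}
There are $c\in\R$, a rational $\Lambda>0$, and a K\"ahler form $\omega_1$ on $T\setminus\{0\}$, lying in $\Lambda[\chi]$ with a continuous potential, with the following properties.
\begin{enumerate}[(i)]
\item Near $0$, $\omega_1=\ddb(\ell+u)$ with $u\in\cX$.
\item The form $\mu_1=\cF_c(\omega_1)$ is smooth and nonnegative, and $\Omega=\{\mu_1>0\}$ is the complement of a small closed ball around $0$.
\item If $L$ is the linearisation of $\cF_c$ at $\omega_1$, then
\begin{equation}\label{splitting}
\cY=L(\cX)\oplus\cV\oplus\R\,\omega_1^n,
\end{equation}
where $\cV$ is a finite-dimensional space of smooth forms with integral zero and compact support in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\varphi_0=\ell+\rho^{2+\nu'}f_{\nu'}$. By \eqref{coneEq} and \eqref{scaling},
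\[
\cF_0(\ddb\varphi_0)=(1+o(1))\rho^{\nu'-2}\omega_C^n>0
\]
near $0$. Cut off $\varphi_0$ to a function on $T$, which is still strictly plurisubharmonic on some punctured ball. Let $\chi_1\in[\chi]$ be a semipositive form which vanishes near $0$ and equals $\chi$ outside a smaller ball; it is obtained by replacing $|z|^2$ with a regularised maximum of $|z|^2$ and a small constant. For large $\Lambda$ the form $\omega_0=\Lambda\chi_1+\ddb\varphi_0$ is K\"ahler on $T\setminus\{0\}$. For $c$ sufficiently negative, $\mu_0=\cF_c(\omega_0)$ is positive everywhere on $T\setminus\{0\}$. It lies in $\cY$ because $\nu'>\nu$.

By \eqref{structure}, the map $u\mapsto\cF_c(\omega_0+\ddb u)$ is smooth from a neighbourhood of $0\in\cX$ to $\cY$. Its derivative at $0$ is Fredholm, so the image has a finite-dimensional complement $\cV'$. By density we may assume that $\cV'$ consists of smooth forms with compact support in $T\setminus\{0\}$.

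Choose smooth functions $0\le\zeta_j\le1$, each vanishing exactly on a closed ball around $0$, such that $\zeta_j=1$ on any given compact subset of $T\setminus\{0\}$ for large $j$. Then $\zeta_j\mu_0\to\mu_0$ in $\cY$. The implicit function theorem gives $u_j\to0$ in $\cX$ and $\mu_j'\to0$ in $\cV'$ with
\[
\cF_c(\omega_0+\ddb u_j)=\zeta_j\mu_0+\mu'_j .
\]
Take $\omega_1=\omega_0+\ddb u_j$ for a large $j$. It is smooth on $T\setminus\{0\}$ by elliptic regularity, and satisfies (i) and (ii). The operator $L$ is still Fredholm, with $L(\cX)+\cV'=\cY$. Forms in $L(\cX)$ have integral zero, because compactly supported functions are dense in $\cX$. So a suitable subspace $\cV\subset\cV'$ satisfies (iii).
\end{proof}

\subsection{Blowing up one point}
For $\eps>0$ put
\[
d=\eps^{(n-1)/n},\qquad c_n=n(n-1)(2\pi)^n .
\]
Thus $\eps^{2n-2}=d^{2n}$ and $\eps\ll d$. The next lemma says that a blow-up of size $\eps$ lowers $\cF_c$ by a form which is of bounded size, is supported at distance about $d$ from the point, and has mass about $c_nd^{2n}$.

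Fix $e_0>0$, a bounded interval of values of $c$, and a compact set of positive Hermitian forms $Q$ on $\C^n$. Let $\mathbb B=\{|z|<e_0d\}$. Let $\varpi\colon\Bl_0\mathbb B\to\mathbb B$ be the blow-up, with exceptional divisor $E$.

\begin{lem}\label{LocalLem}
There is $C_1$ such that, given $K\ge1$, the following holds for all small $\eps$. Let $\omega'=\ddb(Q+\psi)$ on $\mathbb B$, where the $2$-jet of $\psi$ vanishes at $0$ and $\|\nabla^3\psi\|_{L^\infty}+\|\nabla^4\psi\|_{L^q}\le K$. Then there are a K\"ahler form $\tilde\omega$ on $\Bl_0\mathbb B$ with $W^{4,q}$ local potentials, and a top form $f$ with compact support in $\mathbb B\setminus\{0\}$, such that $\tilde\omega-\varpi^*\omega'$ has compact support and represents $-2\pi\eps^2[E]$, and
\[
\cF_c(\tilde\omega)=\varpi^*\big(\cF_c(\omega')-f\big),\qquad\|f\|_{L^q}^q\le C_1d^{2n},\qquad\int f=c_nd^{2n}+O(\eps^{2n}).
\]
For fixed $\eps$, the map $(c,Q,\psi)\mapsto f$ is sequentially continuous for the weak topologies of $W^{4,q}$ and $L^q$.
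\end{lem}

\begin{proof}
After a linear change of coordinates depending continuously on $Q$, we may assume $Q=|z|^2$; then $\chi$ is a bounded constant form. Let $R$ be a fixed multiple of $d$ with $\{|z|\le4R\}\subset\mathbb B$.

The Burns-Simanca metric on $\Bl_0\C^n$ is scalar-flat. It can be written as $\ddb(|z|^2+\Gamma)$, where $\Gamma-\log|z|^2$ is smooth on the blow-up and $\nabla^j\Gamma=O(|z|^{4-2n-j})$ at infinity. Put $\Gamma_\eps=\eps^2\Gamma(z/\eps)$ and $\omega_\eps=\ddb(|z|^2+\Gamma_\eps)$. We define weighted spaces on $\Bl_0\C^n$ as before, using $\omega_\eps$ and the weight function $\varrho=(\eps^2+|z|^2)^{1/2}$. The linearised scalar curvature operator $L_\eps\colon W^{4,q}_\beta\to W^{0,q}_{\beta-4}$ is an isomorphism for $4-2n<\beta<0$. See \cite{AP} and \cite[Chapter 8]{Sz}; the kernel and cokernel are the same in H\"older and Sobolev spaces. By scaling, the norm of $L_\eps^{-1}$ does not depend on $\eps$. We take $\beta=9/2-2n$.

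Put $\psi_\eps=(1-\zeta(|z|/\eps))\psi$ and $\omega''=\omega_\eps+\ddb\psi_\eps$. Consider the error
\[
\mathcal E=\big(\cF_c(\omega'')-\varpi^*\cF_c(\omega')\big)/\omega_\eps^n .
\]
Rescale a dyadic annulus $|z|\sim t$, with $2\eps\le t\le4R$, to unit size. There $\psi$ has $W^{4,q}$ norm $O(Kt)$, and $\Gamma_\eps$ has norm $O((\eps/t)^{2n-2})$. Both $|z|^2$ and $|z|^2+\Gamma_\eps$ define scalar-flat metrics. So the scalar curvature part of the error is a mixed second difference, bounded by the product of these two norms. Before rescaling, the other parts of $\mathcal E$ are $O((\eps/t)^{2n-2})$. Hence the $L^q$ average of $\mathcal E$ on the annulus is $O(K\eps^{2n-2}t^{1-2n})$. On $|z|\le2\eps$ each of the two terms of $\mathcal E$ has average $O(K/\eps)$, which is the same bound. Summing over the annuli,
\[
\|\zeta(|z|/2R)\,\mathcal E\|_{W^{0,q}_{\beta-4}}\le CK\eps^{2n-2}d^{1/2}.
\]

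Let $\mathcal R(\varphi)=\big(\cF_c(\omega''+\ddb\varphi)-\cF_c(\omega'')\big)/\omega_\eps^n-L_\eps\varphi$. We solve
\begin{equation}\label{inner}
\varphi=-L_\eps^{-1}\big(\zeta(|z|/2R)(\mathcal E+\mathcal R(\varphi))\big)
\end{equation}
in the ball $\|\varphi\|_{W^{4,q}_\beta}\le\eps^{2n-2}d^{1/4}$. On each rescaled region an element of this ball has norm $O(\eps^{1/2})$, and $\psi_\eps$ has norm $O(Kd)$. The terms of $\cF_c$ containing $c$ or $\gamma$ acquire a factor $O(d^2)$. So the right hand side of \eqref{inner} has Lipschitz constant $o(1)$, and there is a unique solution in the ball.

The metric with potential $|z|^2+\psi_\eps+\Gamma_\eps+\varphi$ satisfies $\cF_c=\varpi^*\cF_c(\omega')$ on $|z|\le2R$. Let $\tilde\omega$ be the metric with potential
\[
|z|^2+\psi_\eps+\zeta(|z|/R)(\Gamma_\eps+\varphi).
\]
Then $f=\cF_c(\omega')-\cF_c(\tilde\omega)$ is supported in $R\le|z|\le2R$. On this annulus, after rescaling, $\Gamma_\eps+\varphi$ has norm $O((\eps/d)^{2n-2})=O(d^2)$. Undoing the rescaling multiplies curvature by $R^{-2}$. So the $L^q$ average of $f$ is bounded, independently of $K$ once $Kd$ is small.

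The integral of $f$ is cohomological. The Ricci class changes by $-2\pi(n-1)[E]$, and $E^n=(-1)^{n-1}$. So $\int n\Ric\wedge\omega^{n-1}$ decreases by $c_n\eps^{2n-2}$, while the other terms of $\int\cF_c$ change by $O(\eps^{2n})$.

Finally, $\cF_c$ is affine in the fourth derivatives, and weak convergence in $W^{4,q}$ implies local convergence in $C^3$. So \eqref{inner} passes to weak limits, and the last assertion follows from the uniqueness of $\varphi$.
\end{proof}

\subsection{Blowing up many points}
We treat two cases together. In the \emph{singular case}, $\omega_1$, $\mu_1$, $\cV$ are given by Lemma \ref{SourceLem}. In the \emph{smooth case}, $\gamma\ge0$ and $\omega_1\in\Lambda[\chi]$ is any smooth K\"ahler form on $T$ with $\cF_c(\omega_1)=\mu_1\ge0$. We then use unweighted norms and take $\cV=0$, so that \eqref{splitting} holds by Lemma \ref{LinearLem}. Let $T^\circ$ denote $T\setminus\{0\}$ or $T$ respectively.

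Since $\Omega$ is connected, we can choose vector fields $\xi_h$ with compact support in $\Omega$, depending linearly on $h\in\cV$, such that the Lie derivative of $\mu_1$ along $\xi_h$ is $-h$. For small $h$, the map $\Phi_h(z)=z+\xi_h(z)$ is a diffeomorphism of $T$ which distorts distances by at most a factor $2$, and
\begin{equation}\label{push}
(\Phi_h)_*\mu_1=\mu_1+h+O(|h|^2).
\end{equation}
In the smooth case we set $\Phi_0=\mathrm{id}$.

\begin{prop}\label{GluingProp}
For a sequence $\eps\to0$, let $S_\eps$ be finite subsets of a fixed compact subset of $T^\circ$. Suppose that distinct points of $S_\eps$ are at distance at least $4e_0d$, for a fixed $e_0>0$, and that $c_nd^{2n}$ times the counting measure of $S_\eps$ converges weakly to $\mu_1$.

Then for all small $\eps$ there is $h\in\cV$, lying in a fixed small ball, such that the blow-up $Y$ of $T$ at $\Phi_h(S_\eps)$ carries a solution of $\cF_{c'}(\omega)=0$, for some $c'$, in the class
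\begin{equation}\label{class}
\Lambda[\chi]-2\pi\eps^2\sum_{p\in S_\eps}[E_p].
\end{equation}
In the smooth case $\omega$ is a smooth K\"ahler form. In the singular case it is smooth and K\"ahler on $Y\setminus\{0\}$, and equals $\ddb(\ell+u)$ near $0$, with $u\in\cX$.
\end{prop}

\begin{proof}
Let $\cV_1=\cV\oplus\R\omega_1^n$. By \eqref{splitting} there are bounded operators $G\colon\cY\to\cX$ and $\Pi\colon\cY\to\cV_1$ with $LG+\Pi=\mathrm{id}$ and $G|_{\cV_1}=0$. For constants $K_0\ge1$ and $0<\eta\le1/K_0$, to be fixed below, consider
\[
\mathcal K=\{(U,y)\in\cX\times\cV_1:\ \|U\|_\cX\le K_0,\ \|U\|_*\le\eta,\ |y|\le\eta\}.
\]
This set is convex, and it is compact and metrisable in the weak topology. We write $y=h+c_0\omega_1^n$ and $\omega_U=\omega_1+\ddb U$, which is K\"ahler for small $\eta$.

For each $p\in S_\eps$, apply Lemma \ref{LocalLem} to $\omega_U$ and $\cF_{c+c_0}$ on the ball of radius $e_0d$ centred at $\Phi_h(p)$. These balls are disjoint. The function $Q+\psi$ is obtained from a local potential by removing the pluriharmonic part of its $2$-jet, and $K$ depends only on $K_0$. Let $f=\sum_pf_p$ be the sum of the resulting forms. It suffices to solve
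\begin{equation}\label{outer}
\cF_{c+c_0}(\omega_U)=f .
\end{equation}
Indeed, replacing $\omega_U$ by $\tilde\omega$ on each ball then gives a solution of $\cF_{c+c_0}=0$ in the class \eqref{class}. It is smooth over $T^\circ$ by elliptic regularity.

Put $\cQ(U)=\cF_c(\omega_U)-\mu_1-LU$. Then \eqref{outer} reads $LU=y+g$, where $g=g_1+g_2$ and
\begin{align*}
g_1&=f-(\Phi_h)_*\mu_1,\\
g_2&=\big((\Phi_h)_*\mu_1-\mu_1-h\big)+c_0(\omega_U^n-\omega_1^n)-\cQ(U).
\end{align*}
So any fixed point of the map $(U,y)\mapsto(Gg,-\Pi g)$ solves \eqref{outer}. This map is weakly continuous on $\mathcal K$, by \eqref{structure} and Lemma \ref{LocalLem}. By the Schauder-Tychonoff theorem, it remains to show that it preserves $\mathcal K$. We choose $K_0$, $\eta$ and $\eps$ in this order.

\emph{Choice of $K_0$.} There are $O(d^{-2n})$ points, so $\|f\|_\cY\le C$, with $C$ independent of $K_0$ when $\eps$ is small. By \eqref{structure} and \eqref{push}, $\|g_2\|_\cY\le C\eta K_0\le C$. Hence $\|Gg\|_\cX$ is bounded by a constant independent of $K_0$ and $\eta$. We take $K_0$ to be this constant.

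\emph{Choice of $\eta$.} For a test function $\varphi\in C_c^\infty(T^\circ)$ we have
\[
\int\varphi\,s(\omega)\,\omega^n=-n\int\log\frac{\omega^n}{\chi^n}\;\ddb\varphi\wedge\omega^{n-1},
\]
and the right hand side involves no derivatives of $\omega$. So $\int\varphi\,\cQ(U)=O(\eta^2)$, and then $\int\varphi g_2=O(\eta^2)$. Thus $g_2/\eta$ is bounded in $\cY$ and tends weakly to $0$ as $\eta\to0$, uniformly on $\mathcal K$. The operators $\Pi$ and $G$ are compact when we use the norm $\|\cdot\|_*$ on the target of $G$. So we can fix $\eta$ with $\|Gg_2\|_*+|\Pi g_2|\le\eta/2$ on $\mathcal K$.

\emph{Choice of $\eps$.} Each $f_p$ is supported in a ball of radius $e_0d$, has $L^1$ norm $O(d^{2n})$, and has integral $(c_n+o(1))d^{2n}$. By the assumption on $S_\eps$, the forms $g_1$, which are bounded in $\cY$, tend weakly to $0$ as $\eps\to0$, uniformly on $\mathcal K$. By compactness again, $\|Gg_1\|_*+|\Pi g_1|\le\eta/2$ for small $\eps$.
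\end{proof}

\section{The twisted equation on the blow-up}\label{TwistedSec}

This Section contains the proof of Theorem \ref{TwistedThm}.

\subsection{Smooth solutions with a source}
\begin{lem}\label{TorusLem}
Let $\mu\ge0$ be a nonzero smooth top form on $T$. For $\gamma=0$, and for all large $\gamma$, there are a smooth K\"ahler form $\omega\in\Lambda[\chi]$ and a constant $c$ with $\cF_{\gamma,c}(\omega)=\mu$.
\end{lem}

For $\gamma=0$ this equation is of the type considered in \cite[Section 6]{Chen2} and \cite{Sha}.

\begin{proof}
Write $\omega=\Lambda\chi+\ddb v$, $\omega^n=e^F(\Lambda\chi)^n$ and $\hat\mu=\int\mu/\int(\Lambda\chi)^n$.

For $\gamma=0$ we use the continuity path $s(\omega)=t(\mu/\omega^n-\hat\mu)$, $0\le t\le1$, starting at the flat metric. Openness follows from Lemma \ref{LinearLem}. For closedness, recall that $s(\omega)=-\Delta_\omega F$. At a maximum of $F$ we have $\mu/\omega^n\ge\hat\mu$, so $F$ is bounded above. By Yau's $C^0$ estimate \cite{Yau}, the oscillation of $v$ is bounded. At a minimum of $F+v$,
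\[
0\le-s(\omega)+n-\operatorname{tr}_\omega(\Lambda\chi)\le\hat\mu+n-ne^{-F/n},
\]
so $F$ is bounded below. Thus the scalar curvature and the entropy $\int F\omega^n$ are bounded. By the estimates of Chen and Cheng \cite{CC}, these two bounds imply bounds on the normalised potential in $W^{4,p}$ for all $p<\infty$. Higher estimates follow by bootstrapping.

For large $\gamma$ the equation is
\[
s(\omega)\,\omega^n-\gamma\big((\omega+\chi)^n-(1+\Lambda^{-1})^n\omega^n\big)+\hat\mu\,\omega^n=\mu .
\]
The linearisation of the left hand side at the flat metric is $-\Delta^2+(c_1\gamma+\hat\mu)\Delta$, where $c_1=\Lambda^{-1}(1+\Lambda^{-1})^{n-1}$. Fix $j>n$, so that the Sobolev space $H^j$ is an algebra. Give functions of mean zero the norm $\|v\|=\|v\|_{H^{j+4}}+\gamma\|v\|_{H^{j+2}}$. By Fourier series, the inverse of the linearisation is bounded from $H^j$ to this norm, uniformly for $\gamma\ge1$, and $\|v\|_{H^{j+3}}\le\gamma^{-1/2}\|v\|$. The nonlinear terms are of the form $\nabla^2v\,\nabla^4v$, $(\nabla^3v)^2$ or $\gamma(\nabla^2v)^2$, multiplied by smooth functions of $\nabla^2v$. Their sum has mean zero, and Lipschitz constant $O(1/\gamma)$ on bounded sets. So the contraction principle applies.
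\end{proof}

\subsection{Existence}
Apply Lemma \ref{SourceLem} with $\gamma=\gamma_*$, and let $\eps\to0$ through rational values. Divide $T$ into equal cubes of side comparable to $\sqrt d$. In each cube $I$ place $\lfloor\mu_1(I)/(c_nd^{2n})\rfloor$ points, on a regular grid inside the concentric cube of half the size. Since $\mu_1$ is bounded, the points are separated by a fixed multiple of $d$. The total rounding error in the mass is $O(d^n)$. So the resulting sets $S_\eps$ satisfy the assumptions of Proposition \ref{GluingProp}. We obtain $h_\eps\in\cV$, and singular solutions on the blow-ups $Y_\eps$ at $S'_\eps=\Phi_{h_\eps}(S_\eps)$.

Pass to a subsequence with $h_\eps\to h$. The sets $S'_\eps$ are again separated by a fixed multiple of $d$, and their normalised counting measures converge to $\mu=(\Phi_h)_*\mu_1$. By Lemma \ref{TorusLem}, the equation $\cF_{\gamma,c}=\mu$ has smooth solutions in $\Lambda[\chi]$ for $\gamma=0$ and for some $\gamma_+>\gamma_*$. We apply the smooth case of Proposition \ref{GluingProp}, in which the points are not moved, to these two solutions and the sets $S'_\eps$.

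For small $\eps$ we obtain smooth solutions for $\gamma=0$ and $\gamma=\gamma_+$, and a singular one for $\gamma_*$, all on the same manifold $Y=Y_\eps$ and in the same class \eqref{class}. Lemma \ref{LinearLem} and the implicit function theorem give smooth solutions for small $\gamma>0$. This proves (i) and (ii), except that we must check that the constant $c'$ of the singular solution is the cohomological one. We do this next.

\subsection{Nonexistence}
Let $\omega_*$ be the singular solution, and write $\cF=\cF_{\gamma_*,c'}$. We first smooth $\omega_*$. Choose a smooth strictly plurisubharmonic function $\tilde\ell$ on $\C^n$ which equals $\ell$ where $\ell\ge1$. For example, on $\{\ell\le1\}$ take a regularised maximum of $\ell$ and $1/4+c_2|z|^2$, with $c_2>0$ small. Near $0$, replace the potential $\ell+u$ of $\omega_*$ by
\[
j^{-2}\,\tilde\ell\circ\delta_j+(1-\zeta(j\rho))\,u .
\]
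In the rescaled region $\{\rho\le2/j\}$ this is $\tilde\ell+O(j^{-\nu})$ in $W^{4,q}$. So for large $j$ we obtain smooth K\"ahler forms $\omega^{(j)}$ on $Y$, whose potentials converge uniformly to that of $\omega_*$. By \eqref{scaling},
\begin{equation}\label{approx}
\int_Y|\cF(\omega^{(j)})|=O(j^{2-2n}).
\end{equation}
The integral of $\cF(\omega^{(j)})$ does not depend on $j$, so it vanishes. Thus $c'$ is the cohomological constant.

We recall some facts on geodesics. By \cite{Chen1}, two smooth K\"ahler potentials $v_0,v_1$ are joined by a weak geodesic $v_t$. It is the $C^1$ limit, as $\epsilon\to0$, of smooth paths of K\"ahler potentials with the same endpoints satisfying
\begin{equation}\label{epsGeod}
(\ddot v-|\del\dot v|^2)\,\omega_t^n=\epsilon\,\omega_0^n .
\end{equation}
It is convex in $t$, and $|\dot v_t|\le\sup|v_1-v_0|$. Moreover, after adding a local potential of the reference form, $v_{\operatorname{Re}w}(z)$ is plurisubharmonic in $(w,z)$. Berman and Berndtsson \cite[Section 3]{BB} proved the inequality
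\begin{equation}\label{subslope}
\cM(v_1)-\cM(v_0)\ge\int\dot v_0\,(\hat s-s(\omega_0))\,\omega_0^n
\end{equation}
for the K-energy. Here and below $\omega_t$ denotes the form with potential $v_t$.

Along a path satisfying \eqref{epsGeod}, integration by parts gives
\[
\frac d{dt}\int\dot v\,\chi^i\wedge\omega_t^{n-i}\ge\int(\ddot v-|\del\dot v|^2)\,\chi^i\wedge\omega_t^{n-i}\ge0,
\]
and for $i=0$ the derivative is $O(\epsilon)$. Let $\epsilon\to0$, and add \eqref{subslope} and the same inequality for the reversed geodesic. Of the nonnegative contributions from $(\omega+\chi)^n$ we keep only the one with $i=n$, and obtain
\begin{equation}\label{monotone}
\int\dot v_0\,\cF(\omega_0)-\int\dot v_1\,\cF(\omega_1)\ge\gamma_*\int(\dot v_1-\dot v_0)\,\chi^n .
\end{equation}
As in the uniqueness proof of \cite{BB}, it is this term, coming from a fixed measure, that supplies strict convexity.

Suppose now that $\omega_0$ is a smooth solution for $\gamma_*$. Take it as the reference form, so that $v_0=0$, and take $\omega_1=\omega^{(j)}$. By \eqref{approx}, the left hand side of \eqref{monotone} tends to $0$ as $j\to\infty$. By convexity, $0\le tv_1-v_t\le\dot v_1-\dot v_0$. So the geodesics converge in $L^1(\chi^n)$, uniformly in $t$, to the linear path $tv_*$, where $v_*$ is the potential of $\omega_*$.

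Away from $0$ and the exceptional divisors, $\chi^n$ is a volume form and $v_*$ is smooth. There the limit satisfies $\omega_0+\ddb\big((\operatorname{Re}w)v_*\big)\ge0$ in the variables $(w,z)$. The $dw\wedge d\bar w$ coefficient of this form vanishes, so the mixed coefficients vanish too. This means that $dv_*=0$, so $\omega_*=\omega_0$. But $\omega_*^n/\chi^n$ is comparable to $\ell^{-a}$ near $0$, and hence unbounded. This contradiction proves (iii), and completes the proof of Theorem \ref{TwistedThm}.\qed

\section{Coupled equations}\label{FinalSec}

\subsection{Proof of Theorem \ref{MainThm}}
Fix $n$ as in Theorem \ref{TwistedThm} and let $N_0=2n$. Given $N$, $\theta$ and $\alpha_*$, apply that result with $\gamma_*=\alpha_*/\sin^N(\theta/N)$. Let $X=Y\times A$, with the classes of the forms \eqref{ansatz}, and put $\alpha_+=\gamma_+\sin^N(\theta/N)$. Both claims follow from Proposition \ref{ReductionProp}. The rationality statements in the Introduction hold because $[\chi]$, $[\chi_A]$ and $[\Xi]$ lie in $2\pi H^2(X,\Z)$.\qed

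\subsection{Proof of Theorem \ref{CoerciveThm}}
The forms \eqref{ansatz} solve the supercritical dHYM equation. So this equation is solvable for every K\"ahler form in the class, and $\cG$ is defined on all K\"ahler potentials on $X$.

Consider a path on $X$ satisfying \eqref{epsGeod}, with $N$ in place of $n$. By \eqref{varG},
\[
\frac{d^2}{dt^2}\cG(v_t)\ge\int(\ddot v-|\del\dot v|^2)(r-\hat r)\,\omega_t^N\ge-\epsilon\,\hat r\int\omega_0^N .
\]
Letting $\epsilon\to0$ and using \eqref{subslope} on $X$, we get for all $\alpha\ge0$ and all K\"ahler potentials $v_0$, $v_1$ that
\begin{equation}\label{subslopeAlpha}
\cM_\alpha(v_1)-\cM_\alpha(v_0)\ge\int_X\dot v_0\big(\hat s-s(\omega_0)+\alpha(r_{\omega_0}(B_{\omega_0})-\hat r)\big)\,\omega_0^N .
\end{equation}
Since $\cM_{\alpha_+}$ has a smooth critical point, it is bounded below.

The solution for $\alpha=0$ is an $A$-invariant cscK metric, which we take as the reference form. By \cite[Theorem 1.5]{BDL}, the K-energy of a cscK class satisfies $\cM(\omega)\ge\delta\inf_gJ(g^*\omega)-C$, where $g$ ranges over $\operatorname{Aut}_0(X)$. A holomorphic vector field on $X$ is tangent to the exceptional divisors, since they support the unique canonical divisor. So its constant values on the forms $dz_j$ vanish, and $\operatorname{Aut}_0(X)=A$. This group preserves $J$. Therefore $\cM\ge\delta J-C$, and
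\[
\cM_{\alpha_*}=\Big(1-\frac{\alpha_*}{\alpha_+}\Big)\cM+\frac{\alpha_*}{\alpha_+}\cM_{\alpha_+}
\]
is coercive.\qed

\subsection{Proof of Theorem \ref{SingThm}}
Take $Z=\{0\}\times A$, and apply \eqref{ansatz} to $\omega_*$. The first part of Proposition \ref{ReductionProp} is pointwise, so this gives a solution on $X\setminus Z$. By \eqref{scaling}, its radius is comparable to $\rho^{-2}$ near $Z$.

Let $\theta<\pi$. Apply \eqref{subslopeAlpha} with $\omega_0=\omega^{(j)}+\chi_A$ and any fixed $v_1$. The functions $\dot v_0$ are bounded uniformly in $j$, so the right hand side tends to $0$ by \eqref{approx}. Hence the forms $\omega^{(j)}+\chi_A$ are a minimising sequence for $\cM_{\alpha_*}$.\qed

\subsection{Proof of Proposition \ref{SmallProp}}
Divide $B$ in \eqref{ansatz} by $b$ and let $\theta\to0$. The limit is $B=\omega_X+2\chi+\Xi$. It is K\"ahler, since its Schur complement is $\omega+\chi$. The identities of Proposition \ref{ReductionProp} become
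\[
\Lambda_B\,\omega_X=N,\qquad\frac{B^N}{\omega_X^N}=\frac{(\omega+\chi)^n}{\omega^n}.
\]
Along solutions of the $J$-equation, \eqref{varG} holds with $r=B^N/\omega^N$ and with $\lambda_j^2$ in place of $1+\lambda_j^2$. One sees this by differentiating
\[
\int\dot v\,B^N+N\int\dot u\,(B^{N-1}\wedge\omega-B^N).
\]
Solutions of the $J$-equation are unique by the maximum principle, and their existence depends only on the two K\"ahler classes \cite{CS}. So the proofs of Proposition \ref{ReductionProp} and of Theorems \ref{MainThm} and \ref{CoerciveThm} apply unchanged, with $\gamma=\alpha$.\qed

\end{document}
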